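\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\od}{\overset{d}{=}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\title{A short proof of the criteria for exponential $L_p$-convergence of
intrinsic martingales in branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\footnotesize \textbf{SUMMARY.}} Let $W$ be the limit of the
intrinsic martingale $W_n$ of a supercritical branching random walk.
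Alsmeyer, Iksanov, Polotsky and R\"osler found criteria for
$\sum_{n\ge 0}e^{an}(W-W_n)$ to converge in $L_p$, $p>1$. We prove these
criteria, under the same hypotheses, without spinal trees, truncation or
limit theorems for branching processes. The hard part, necessity for
$1<p<2$, follows by applying Fatou's lemma along a sequence of P\'olya peaks
derived from a characteristic function.
\end{quote}

\section{Introduction and main results}

In a \emph{branching random walk (BRW)} one ancestor sits at the origin of
the real line, and every individual places its children, relative to its own
position, according to an independent copy of a fixed point process.
Infinitely many children are allowed. The walk is taken to be supercritical,
meaning that the mean number of children exceeds one.

We use the multiplicative description of this model as a \emph{weighted
branching process}. Let $\V:=\bigcup_{n\ge 0}\mn^n$ be the Ulam-Harris tree,
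$\varnothing$ its root and $|v|$ the generation of $v\in\V$. The vertices
carry i.i.d.\ sequences $(L_i(v))_{i\in\mn}$ of nonnegative random variables,
with arbitrary dependence inside each sequence. Set $L_\varnothing:=1$ and
$L_{vi}:=L_vL_i(v)$. The individual $v$ is alive if $L_v>0$, and its position
is then $\log L_v$. Let $\F_n$ be generated by the $L_i(v)$ with $|v|<n$, and
put
$$ m(r)\ :=\ \me\sum_{|v|=1}L_v^r\quad(r>0),\qquad
W_n\ :=\ \sum_{|v|=n}L_v\quad(n\ge 0). $$
Our standing assumptions are
\begin{equation}\label{standing}
m(1)=1\quad\text{and}\quad\mmp\{W_1=1\}<1.
\end{equation}
The first is a normalization that makes $(W_n,\F_n)$ a mean one martingale,
and the second says that this martingale is not constant. We denote its
almost sure limit by $W$. The study of $W_n$ goes back to \cite{King} and
\cite{Big77}, and a criterion for its $L_p$-convergence is
\cite[Theorem 2.1]{Liu00}.

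To measure the speed of this convergence, Alsmeyer, Iksanov, Polotsky and
R\"osler \cite{AIPR} considered the series
$$ A\ :=\ \sum_{n\ge 0}e^{an}(W-W_n),\qquad a>0. $$
The purpose of this note is a simpler proof of their main results, which are
the following (Theorem 1.2, Remark 1.3 and Theorem 1.4 in the arXiv version
of \cite{AIPR}).

\begin{theorem}\label{main1}
Let \eqref{standing} hold, and let $a>0$ and $1<p<2$. A sufficient condition
for both $L_p$-convergence and almost sure convergence of $A$ is that
\begin{equation}\label{suff}
\me W_1^r<\infty\quad\text{and}\quad e^am^{1/r}(r)<1
\quad\text{for some }r\in[p,2].
\end{equation}
A necessary condition for the $L_p$-convergence of $A$ is that
\begin{equation}\label{nec}
\me W_1^p<\infty\quad\text{and}\quad e^am^{1/r}(r)\le 1
\quad\text{for some }r\in[p,2].
\end{equation}
In particular, $\inf_{r\in[p,2]}e^am^{1/r}(r)\le 1$ is necessary.
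\end{theorem}

\begin{rem}\label{endpoints}\rm
More can be said at the endpoints of $[p,2]$. If $A$ converges in $L_p$ in
the setting of Theorem \ref{main1}, then:
\begin{itemize}
\item[(a)] $e^am^{1/p}(p)<1$, provided that
$m^{1/\theta}(\theta)<m^{1/p}(p)$ for some $\theta\in(1,p)$;
\item[(b)] the exponent $r$ in \eqref{nec} can be chosen in $[p,2)$;
\item[(c)] $e^am^{1/2}(2)<1$, provided that $r\mapsto m^{1/r}(r)$, $r\ge 1$,
has a minimizer $\theta\ge 2$.
\end{itemize}
\end{rem}

\begin{theorem}\label{main2}
Let \eqref{standing} hold, and let $a>0$ and $p\ge 2$. The $L_p$-convergence
of $A$ is equivalent to
\begin{equation}\label{iff}
\me W_1^p<\infty,\quad e^am^{1/2}(2)<1\quad\text{and}\quad e^am^{1/p}(p)<1,
\end{equation}
and it implies the almost sure convergence of $A$.
\end{theorem}

In \cite{AIPR}, Burkholder's inequality reduces both theorems to the growth
rate of $\me(\sum_{|v|=n}L_v^2)^{p/2}$, and most of the work goes into
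finding that rate. For $p<2$ this takes four cases and uses truncation, a
spinal change of measure, the speed of the rightmost particle and a uniform
integrability criterion. For $p>2$ it takes size-biasing and an induction over
ranges of $p$. Later extensions follow similar lines. Wang and Huang
\cite{WH}, who treat random environments, use a change of measure and
induction on the exponent. Iksanov, Liang and Liu \cite{ILL}, who treat
complex weights, invoke a moment estimate from \cite{AIPR}.

The proof given here does not need that growth rate. As noted in \cite{AIPR},
the companion series $\sum_n e^{an}(W_{n+1}-W_n)$ solves a fixed point
equation of the smoothing transform. We show in Proposition \ref{key} that a
nonconstant solution in $L_p$ forces the inequality in \eqref{nec}. Only the
first generation enters the argument, and there are no cases. For $p\ge 2$ we
apply Rosenthal's inequality across a block of generations long enough to
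absorb its constant. Apart from textbook facts, the two theorems then rest
only on the moment inequalities of von Bahr-Esseen and Rosenthal for sums of
independent variables.

The closest relative of Proposition \ref{key} is the result that a nontrivial
nonnegative fixed point of the smoothing transform with weights $T_i$ can
exist only if $\inf_{0\le r\le 1}\me\sum_{i:T_i>0}T_i^r\le 1$. It was proved
in increasing generality by Durrett and Liggett \cite{DL}, Liu \cite{Liu98},
and Alsmeyer and Meiners \cite[Theorem 6.1]{AM}. The last proof again uses
truncation and limit theorems for the BRW, and the result does not give the
bound $r\ge p$ required here. From \cite{DL} and \cite{Liu98} we borrow the
idea of linearizing the functional equation at the origin. Our contribution
to this step is to linearize along P\'olya peaks. For $p\ge 2$, the martingale
form of Rosenthal's inequality has been applied to moments of cascades by
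Han, Qiu and Wang \cite{HQW}.

Sections 2--4 contain the complete proofs of the two theorems. Remark
\ref{endpoints} plays no part in them and is proved in Section 5.

\section{P\'olya peaks}

A function that lies between two powers need not be regularly varying, but it
obeys a one-sided version of regular variation along a suitable sequence.
Such sequences are known in function theory as P\'olya peaks (of the second
kind); see Edrei \cite{Edrei} and Drasin and Shea \cite{DS72}, and see
\cite{DS76} for the related theory of convolution inequalities. The next
lemma is a variant of the classical existence theorem, and we prove it in
full.

\begin{lemma}\label{peaks}
Let $0<p<2$, and let $\psi:[0,\infty)\to[0,\infty)$ be continuous with
\begin{equation}\label{between}
\lim_{t\downarrow 0}t^{-p}\psi(t)=0\quad\text{and}\quad
\liminf_{t\downarrow 0}t^{-2}\psi(t)>0.
\end{equation}
Then there are $r\in[p,2]$ and positive numbers $t_n\to 0$ such that
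\begin{equation}\label{peak}
\liminf_{n\to\infty}\frac{\psi(xt_n)}{\psi(t_n)}\ \ge\ x^r
\quad\text{for all }x\ge 0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{between}, the function $g(y):=py+\log\psi(e^{-y})$ is finite and
continuous on some half-line $[y_0,\infty)$ with $y_0\ge 1$, tends to
$-\infty$, and satisfies $g(y)\ge -c-(2-p)y$ there for a constant $c$. Hence
$$ g_n(y)\ :=\ g(y)+n^{-1}y\log y $$
attains its minimum over $[y_0,\infty)$ at some point $y_n$. Since
$\limsup_n g_n(y_n)\le g(y)$ for every $y\ge y_0$, we have
$g_n(y_n)\to-\infty$. On the other hand, with $s_n:=n^{-1}\log y_n\ge 0$,
$$ g_n(y_n)\ \ge\ -c+\big(s_n-(2-p)\big)y_n. $$
Therefore $y_n\to\infty$, and $s_n<2-p$ for large $n$. Pass to a subsequence
along which $p+s_n$ converges to some $r\in[p,2]$, and put $t_n:=e^{-y_n}$.
For fixed $h\in\mr$ and large $n$, the inequality $g_n(y_n-h)\ge g_n(y_n)$
reads
$$ \log\frac{\psi(e^ht_n)}{\psi(t_n)}\ \ge\
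ph+\frac1n\int_{y_n-h}^{y_n}(1+\log y)\,dy\ =\ (p+s_n)h+o(1). $$
This gives \eqref{peak} for $x=e^h$. The case $x=0$ is trivial.
\end{proof}

\section{Auxiliary results}

The following proposition is the core of the proof of Theorem \ref{main1}.

\begin{proposition}\label{key}
Let $0<p<2$, and let $X\in L_p$ be real and not a.s.\ constant. Suppose that
$$ X\ \od\ Y+\sum_{j\ge 1}T_jX_j, $$
where $T_j\ge 0$, the $X_j$ are i.i.d.\ copies of $X$ independent of
$(Y,T_1,T_2,\ldots)$, and the series converges a.s. Then
$\me\sum_{j\ge 1}T_j^r\le 1$ for some $r\in[p,2]$.
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of $X$ and $\psi:=1-|\chi|$. Since
$2\wedge u^2\le 2|u|^p$, dominated convergence gives
$$ t^{-p}\psi(t)\ \le\ t^{-p}\,\me(1-\cos tX)\ \le\
t^{-p}\,\me(2\wedge t^2X^2)\ \to\ 0\quad\text{as }t\downarrow 0. $$
Moreover $2\psi(t)\ge 1-|\chi(t)|^2=\me(1-\cos t(X_1-X_2))$, so that by
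Fatou's lemma
$$ \liminf_{t\downarrow 0}t^{-2}\psi(t)\ \ge\ \tfrac14\,\me(X_1-X_2)^2\ >\ 0. $$
Thus Lemma \ref{peaks} applies and provides $r\in[p,2]$ and $t_n\to 0$.

Conditioning on $(Y,T_1,T_2,\ldots)$ shows that
$|\chi(t)|\le\me\prod_j|\chi(tT_j)|$. By telescoping,
$$ \psi(t)\ \ge\ \me\Big(1-\prod_{j\ge 1}|\chi(tT_j)|\Big)\ =\
\me\sum_{j\ge 1}\psi(tT_j)\prod_{l<j}|\chi(tT_l)|. $$
Take $t=t_n$ and divide by $\psi(t_n)$. Each finite product on the right tends
to $1$, so Fatou's lemma and \eqref{peak} yield $1\ge\me\sum_jT_j^r$.
\end{proof}

We return to the BRW and absorb the factor $e^a$ into the notation:
$$ T_v:=e^{a|v|}L_v,\qquad \phi(r):=e^{ar}m(r),\qquad
D_n:=e^{an}(W_{n+1}-W_n). $$
Then $\sum_{|v|=k}T_v=e^{ak}W_k$ and $\me\sum_{|v|=k}T_v^r=\phi^k(r)$, and
conditions \eqref{suff}--\eqref{iff} compare values of $\phi$ with $1$. If $Z$
is a function of the weights, $Z(v)$ denotes the same function evaluated on
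the subtree rooted at $v$. The $Z(v)$, $|v|=k$, are i.i.d.\ copies of $Z$ and
independent of $\F_k$. From $W_{k+n}=\sum_{|v|=k}L_vW_n(v)$ we get
\begin{equation}\label{branch}
D_{k+n}\ =\ \sum_{|v|=k}T_vD_n(v),\qquad k,n\ge 0.
\end{equation}

The idea of replacing $A$ by $\sum_nD_n$ comes from \cite[Section 3]{AIPR}.
Two easy implications are all that we need.

\begin{lemma}\label{reduce}
Let $p>1$.
\begin{itemize}
\item[(a)] If $\sum_n\|D_n\|_p<\infty$, then $A$ converges a.s.\ and in $L_p$.
\item[(b)] If $A$ converges in $L_p$, then so does $\wh A:=\sum_{n\ge 0}D_n$.
In this case $\me W_1^p<\infty$, $\wh A$ is centered and not a.s.\ constant,
and
\begin{equation}\label{fix}
\wh A-\sum_{n<k}D_n\ =\ \sum_{|v|=k}T_v\wh A(v)\quad\text{a.s.\ for all }k\ge 1.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have
$$ \sum_{n\ge 0}e^{an}|W-W_n|\ \le\ \sum_{n\ge 0}\sum_{k\ge n}e^{-a(k-n)}|D_k|
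\ \le\ \frac{1}{1-e^{-a}}\sum_{k\ge 0}|D_k|, $$
and the right-hand side belongs to $L_p$.

(b) If $U_n$ is the $n$-th term of $A$, then $D_n=U_n-e^{-a}U_{n+1}$, so
$\wh A$ converges in $L_p$. It follows that $\me(\wh A\,|\,\F_1)=W_1-1$. Hence
$W_1\in L_p$, $\me\wh A=0$, and $\wh A$ is not constant by \eqref{standing}.
The series on the right of \eqref{fix} converges absolutely, a.s.\ and in
$L_1$. To obtain \eqref{fix}, sum \eqref{branch} over $n<N$ and let
$N\to\infty$, noting that the error on the right has $L_1$-norm at most
$e^{ak}\|\sum_{n\ge N}D_n\|_1\to 0$.
\end{proof}

Finally we record the inequalities of von Bahr and Esseen
\cite[Theorem 2]{vBE} and of Rosenthal \cite[Theorem 3]{Ros}. They pass from
finite sums to the series below because the latter converges absolutely in
$L_r$.

\begin{lemma}\label{classical}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ copies of a centered $\xi\in L_r$, let
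$c_j\ge 0$ be summable constants, and put $S:=\sum_jc_j\xi_j$. If
$1\le r\le 2$, then
\begin{equation}\label{vbe}
\me|S|^r\ \le\ 2\,\me|\xi|^r\sum_jc_j^r.
\end{equation}
If $r\ge 2$, then, with $K_r\in[1,\infty)$ depending only on $r$,
\begin{equation}\label{ros}
\frac{\me|\xi|^r}{K_r}\sum_jc_j^r\ \le\ \me|S|^r\ \le\
K_r\bigg(\me|\xi|^r\sum_jc_j^r+\|\xi\|_2^r\Big(\sum_jc_j^2\Big)^{r/2}\bigg).
\end{equation}
\end{lemma}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

Lemma \ref{classical} will be applied to sums over one generation $k$,
conditionally on $\F_k$, with the $T_v$ as coefficients. From now on $C$
stands for finite constants whose values do not matter.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $A$ converge in $L_p$. By Lemma \ref{reduce}(b) with $k=1$, we have
$\me W_1^p<\infty$, and $\wh A$ is a nonconstant element of $L_p$ with
$$ \wh A\ =\ W_1-1+\sum_{|v|=1}T_v\wh A(v). $$
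Proposition \ref{key} gives $\phi(r)\le 1$ for some $r\in[p,2]$, which proves
\eqref{nec}.

Sufficiency follows from the usual estimate (compare \cite{Big92} and
\cite{AIPR}). If $r\in[1,2]$ and $\me W_1^r<\infty$, then \eqref{vbe}, applied
to \eqref{branch} with $n=0$, gives
\begin{equation}\label{geom}
\me|D_k|^r\ \le\ 2\,\phi^k(r)\,\me|W_1-1|^r,\qquad k\ge 0.
\end{equation}
Under \eqref{suff} we thus have $\sum_k\|D_k\|_p\le\sum_k\|D_k\|_r<\infty$, and
Lemma \ref{reduce}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $A$ converge in $L_p$, and let $r\in\{2,p\}$. By Lemma \ref{reduce}(b),
$\me W_1^p<\infty$ and $0<\me|\wh A|^r<\infty$. The lower bound in
\eqref{ros}, applied to \eqref{fix}, gives
$$ \phi^k(r)\,\me|\wh A|^r\ \le\ K_r\,\me\Big|\wh A-\sum_{n<k}D_n\Big|^r
\ \to\ 0\quad\text{as }k\to\infty. $$
Hence $\phi(r)<1$, which proves \eqref{iff}.

Conversely, assume \eqref{iff}. Minkowski's inequality gives
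$\me(W_{n+1}^p|\F_n)\le W_n^p\,\me W_1^p$, so all $W_n$ and $D_n$ lie in $L_p$.
Fix $k$ so large that $K_p\phi^k(p)\le 2^{-p}$. We apply the upper bound in
\eqref{ros} to \eqref{branch} and use $\sum_{|v|=k}T_v^2\le(e^{ak}W_k)^2$ to
find
$$ \me|D_{k+n}|^p\ \le\ 2^{-p}\,\me|D_n|^p+K_pe^{akp}\,\me W_k^p\,\|D_n\|_2^p. $$
By \eqref{geom} with $r=2$, this implies
$$ \|D_{k+n}\|_p\ \le\ \tfrac12\|D_n\|_p+C\phi^{n/2}(2),\qquad n\ge 0. $$
Since $\phi(2)<1$, the finite sums $\sigma_N:=\sum_{n<N}\|D_n\|_p$ satisfy
$$ \sigma_N\ \le\ \sigma_{N+k}\ \le\ \sigma_k+\tfrac12\sigma_N+C $$
with $C$ independent of $N$. They are therefore bounded, and Lemma
\ref{reduce}(a) shows that $A$ converges in $L_p$ and a.s.
\end{proof}

\section{Proof of Remark \ref{endpoints}}

In this section $1<p<2$ and $A$ converges in $L_p$, so that
$\phi(p)\le e^{ap}\,\me W_1^p<\infty$. We use two standard inequalities for a
filtration $(\G_j)$. The Burkholder-Davis-Gundy inequality \cite{Burk,Davis}
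states that, for martingale differences $d_j$ and $1\le s<\infty$, the
$L_s$-norms of $\sup_j|d_1+\dots+d_j|$ and $(\sum_jd_j^2)^{1/2}$ agree up to
factors depending only on $s$. Stein's inequality
\cite[Chapter IV, Theorem 8]{Stein} states that, for $1<s<\infty$ and any
$\eta_j\in L_s$,
$$ \Big\|\Big(\sum_j\big(\me(\eta_j|\G_{j-1})\big)^2\Big)^{1/2}\Big\|_s\ \le\
C_s\Big\|\Big(\sum_j\eta_j^2\Big)^{1/2}\Big\|_s. $$

One lemma handles both endpoints. For measurable
$f:[0,\infty)\to[0,\infty)$ put
$$ Pf(x):=\me\sum_{|v|=1}f(xT_v)\quad\text{and}\quad
F_n:=\sum_{|v|=n}f(T_v). $$

\begin{lemma}\label{sub}
We have $\sum_{v\in\V}T_v^2<\infty$ a.s. If $f(x)\le Cx^p$ and $Pf(x)\ge f(x)$
for all $x\ge 0$, then $\me\liminf_nF_n\ge f(1)$.
\end{lemma}

\begin{proof}
We reveal the tree one vertex at a time, in the spirit of the double
martingale structure of \cite{AK}. List $\V$ as $v_1,v_2,\ldots$ so that
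mothers precede their children, for instance by increasing sum of
coordinates. Let $\G_j$ be generated by the sequences attached to
$v_1,\ldots,v_j$. Then $T_{v_j}$ is $\G_{j-1}$-measurable, and the
$d_j:=T_{v_j}(W_1(v_j)-1)$ are martingale differences. Since
$D_n=\sum_{j:|v_j|=n}d_j$ converges absolutely in $L_1$, we have
$\me(\wh A\,|\,\G_j)=d_1+\dots+d_j$. The inequalities of Doob and
Burkholder-Davis-Gundy give $(\sum_jd_j^2)^{1/2}\in L_p$. As
$\me(|d_j|\,|\,\G_{j-1})=T_{v_j}\me|W_1-1|$, Stein's inequality gives
$(\sum_vT_v^2)^{1/2}\in L_p$. This proves the first claim. It also shows that
$B_v:=T_v(1+W_1(v))$ satisfies $\me(\sum_vB_v^2)^{p/2}<\infty$.

Now put $\Delta_v:=\sum_if(T_{vi})-Pf(T_v)$. The $\Delta_{v_j}$ are martingale
differences, and $|\Delta_v|\le CB_v^p$. Hence
$$ \me\Big(\sum_v\Delta_v^2\Big)^{1/2}\ \le\
C\,\me\Big(\sum_vB_v^{2p}\Big)^{1/2}\ \le\
C\,\me\Big(\sum_vB_v^2\Big)^{p/2}\ <\ \infty. $$
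By the Burkholder-Davis-Gundy inequality with $s=1$, the series
$M:=\sum_j\Delta_{v_j}$ converges in $L_1$, and $\me M=0$. We have
$\me(\Delta_v|\F_n)=0$ for $|v|\ge n$, and
$\sum_{|v|<n}\me|\Delta_v|\le C\sum_{k<n}\phi^k(p)<\infty$. Using $Pf\ge f$, we
conclude that
$$ \me(M|\F_n)\ =\ \sum_{|v|<n}\Delta_v\ \le\ \sum_{k<n}(F_{k+1}-F_k)
\ =\ F_n-f(1). $$
The left-hand side tends to $M$ a.s., so $\liminf_nF_n\ge f(1)+M$ a.s.
\end{proof}

\begin{proof}[Proof of Remark \ref{endpoints}]
(a) Suppose that $\rho:=\phi^{1/p}(p)\ge 1$. The convex function
$r\mapsto\rho^{-r}\phi(r)$ is less than $1$ at $\theta$ and equal to $1$ at
$p$, so it exceeds $1$ for $r>p$. Hence $\phi>1$ on $(p,2]$, and \eqref{nec}
forces $\rho=1$. Thus $\phi(\theta)<1=\phi(p)$. Take
$$ f(x)\ :=\ (2x^p-x^\theta)^+. $$
Since $Pf(x)\ge 2x^p-\phi(\theta)x^\theta$ and $Pf\ge 0$, we have $Pf\ge f$.
But $f$ vanishes near $0$ and $\sum_vT_v^2<\infty$, so a.s.\ $F_n=0$ for large
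$n$. As $f(1)=1$, this contradicts Lemma \ref{sub}.

\vspace{.2cm}\noindent
(b) Suppose that $\phi>1$ on $[p,2)$. Then $\phi(2)\le 1$ by \eqref{nec}. By
dominated convergence $\phi$ is continuous on $[p,2]$, so $\phi(2)=1$. With
terms for which $T_v=0$ omitted, monotone convergence gives
$$ \me\sum_{|v|=1}T_v^2\log(1/T_v)\ =\
\lim_{\eps\downarrow 0}\frac{\phi(2-\eps)-\phi(2)}{\eps}\ \in\ [0,\infty). $$
In analogy with the truncated derivative martingale of \cite{BK}, take
$$ f(x)\ :=\ x^2\log^+(e/x),\qquad f(0):=0. $$
Then $f(x)\le Cx^p$ and $f(1)=1$. Moreover $Pf\ge f$, because $Pf\ge 0$ and
$$ Pf(x)\ \ge\ x^2\,\me\sum_{|v|=1}T_v^2\big(\log(e/x)+\log(1/T_v)\big)
\ \ge\ x^2\log(e/x). $$
For $0<\delta\le 1$ we have $f(x)\le(x^2+\delta x)\log(e/\delta)$. This is
clear for $x\ge\delta$, and it holds for $x<\delta$ because $x\log(e/x)$
increases on $(0,1]$. The choice $\delta=e^{-2an}$ gives
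$$ F_n\ \le\ (1+2an)\Big(\sum_{|v|=n}T_v^2+e^{-an}W_n\Big). $$
The second factor is a.s.\ summable in $n$, whereas
$\sum_n(1+2an)^{-1}=\infty$. Hence $\liminf_nF_n=0$ a.s., again contradicting
Lemma \ref{sub}.

\vspace{.2cm}\noindent
(c) By (b), $\phi(r)\le 1$ for some $r\in[p,2)$. Since $\theta$ minimizes
$s\mapsto\phi^{1/s}(s)$, also $\phi(\theta)\le 1$. The function $\phi$ is
strictly convex on $[r,\theta]$, for otherwise all $T_v$ would lie in
$\{0,1\}$ a.s.\ and $\phi$ would be constantly equal to $\phi(1)=e^a>1$. Hence
$\phi<1$ on $(r,\theta)$, and then $\phi(\theta)<1$ by minimality. As
$2\in(r,\theta]$, we obtain $\phi(2)<1$.
\end{proof}

\end{document}
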